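\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bc}{\mathbf{c}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Hs}{\mathcal{H}_\infty}
\newcommand{\dG}{\widehat{G}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\du}{\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
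\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Deformation of $\theta$-commutative spectral triples]{A short proof of the deformation theorem for $\theta$-commutative spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of \'Ca\'ci\'c's theorem that Connes--Landi deformation by $\theta'$ takes $\theta$-commutative spectral triples to $(\theta+\theta')$-commutative ones. This is the result that extends Connes's reconstruction theorem to toric noncommutative manifolds. The proof needs no deformation theory of modules or of endomorphism algebras. Once the smooth domain is presented by finitely many isotypic generators, its module structure and metric are recorded by two matrices, and deformation conjugates both by one diagonal unitary. Strong regularity reduces to the regularity of finitely many operators, each of which is only multiplied by a unitary commuting with the Dirac operator.
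\end{abstract}

\maketitle

\section{Introduction}

An action of a compact Abelian Lie group $G$ on a spectral triple $(\cA,H,D)$ grades $\cA$ and $H$ by the dual group $\dG$. A $2$-cocycle on $\dG$ can then be used to change the way $\cA$ acts, while $H$ and $D$ stay fixed. This construction, which turns flat tori into noncommutative tori, is due to Connes and Landi~\cite{CL} for manifolds and to Yamashita~\cite{Ya} for general spectral triples; on the algebra it is Rieffel's strict deformation quantisation~\cite{Rieffel}. Connes and Landi, and Connes and Dubois-Violette~\cite{CDV}, showed that deformed spin manifolds satisfy the axioms of noncommutative geometry. \'Ca\'ci\'c~\cite{Ca15} then found axioms that characterise the deformations of compact oriented Riemannian $G$-manifolds. They depend on a class $\theta\in H^2(\dG,\bT)$, and the triples satisfying them are called \emph{$\theta$-commutative} (Definition~\ref{def:theta}).

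In this paper, we give a simpler proof of his main theorem.

\begin{theorem}[{\'Ca\'ci\'c~\cite[Theorems 1.2, 4.10]{Ca15}}]\label{main}
For all $\theta,\theta'\in H^2(\dG,\bT)$, the Connes--Landi deformation $(\cA_{\theta'},H,D)$ of a $p$-dimensional $\theta$-commutative spectral triple $(\cA,H,D)$ is a $p$-dimensional $(\theta+\theta')$-commutative spectral triple.
\end{theorem}

Taking $\theta'=-\theta$ gives a commutative triple, so Connes's reconstruction theorem~\cite{Con13} extends to all $\theta$ (Corollary~\ref{recon}).

The difficulty lies in the axioms that concern the module $\Hs=\bigcap_k\Dom\abs{D}^k$. The original proof, like the work of Brain, Landi, and Van Suijlekom~\cite{BLVS}, develops a deformation theory of equivariant Hermitian Fr\'echet modules, based on Fourier analysis in such modules. It realises the finitely generated projective ones unitarily as ranges of invariant orthogonal projections, deforms the projections, and proves that deformation commutes with forming endomorphism algebras. Finally, it identifies the abstractly deformed module with $\Hs$. We bypass this theory by using two facts: deforming an isotypic operator just multiplies it by a unitary from $G$, and on an isotypic vector a deformed operator acts as a $G$-translate of the original one.

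In \S\ref{sec:def}, we define the deformation directly on operators and record these facts. In \S\ref{sec:main}, we state the axioms and prove Theorem~\ref{main}. After a choice of isotypic generators, the Hermitian module $\Hs$ is described by an idempotent matrix $e$ and a Gram matrix $h$. The same vectors generate over the deformed algebra, and the new matrices are
\[
 W^*eW \qquad\text{and}\qquad W^*hW
\]
for one diagonal unitary $W$. Projectivity and positivity are then evident. Moreover, every endomorphism of $\Hs$ is a combination, with coefficients in the algebra, of finitely many ``matrix units''. Deformation multiplies each of these by a unitary commuting with $D$, and this gives strong regularity.

Several ingredients are not new. The formula for the action on isotypic vectors is the compact case of the warped convolution of Buchholz, Lechner, and Summers~\cite{BLS}. Isotypic generators come from the perturbation argument in Julg's lemma~\cite{Julg}, which we combine with Connes's use of the open mapping theorem~\cite[Proposition 2.3]{Con13}. Both are used in~\cite{Ca15}, as are the averaging of $e$ and the invariance of the Dixmier trace, and $W^*eW$ plays the role of the projection $p_\Theta$ there. Our checks of the order conditions and of orientability are those of~\cite{Ca15}. Closest to our treatment of finiteness is an observation of Mesland and Rennie~\cite[\S5.2]{MR}: for $G=\bT^2$, a homogeneous frame of an inner product bimodule is also a frame of its deformation. Our contribution is the direct treatment of $\Hs$, its metric, and its endomorphisms in \S\S\ref{sec:fin}--\ref{sec:comp}.

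\section{Connes--Landi deformation}\label{sec:def}

\subsection{Bicharacters and group cohomology}

Fix a compact Abelian Lie group $G$. We write $\dG$ additively, and $\bx(t)\in\mathrm{U}(1)$ is the value of $\bx\in\dG$ at $t\in G$. A \emph{bicharacter} is a map $\rho:\dG\times\dG\to\mathrm{U}(1)$ that is a character in each variable. By Pontrjagin duality, we regard $\rho(\bx,\cdot)$ and $\rho(\cdot,\by)$ as elements of $G$.

Let $\bT=\mathbb{R}/\mathbb{Z}$. By Kleppner~\cite[\S7]{Klepp}, every class $\theta\in H^2(\dG,\bT)$ contains a bi-additive cocycle $\Theta$. We then say that the bicharacter $\sigma=\exp(-2\pi i\Theta)$ \emph{represents} $\theta$. Since coboundaries are symmetric, the bicharacter
\[
 q_\theta(\bx,\by)\coloneqq\sigma(\by,\bx)/\sigma(\bx,\by)
\]
depends only on $\theta$, and $q_{\theta+\theta'}=q_\theta q_{\theta'}$. In the notation of~\cite{Ca15}, $q_\theta=\exp(2\pi i\,\iota(\theta))$.

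\subsection{Deformation of smooth operators}

Let $D$ be a self-adjoint operator with compact resolvent on a Hilbert space $H$. Let $U$ be a strongly continuous unitary representation of $G$ on $H$ commuting with $D$, and put $\alpha_t(T)=U_tTU_t^*$. A vector $\xi$, or a bounded operator $T$, is \emph{isotypic of degree $\bx$} if $U_t\xi=\bx(t)\xi$, respectively $\alpha_t(T)=\bx(t)T$, for all $t\in G$. Let $\delta=[\abs{D},\cdot]$ and
\[
 \cR\coloneqq\bigcap_k\Dom\delta^k,\qquad \cR_D\coloneqq\{T\in\cR \mid [D,T]\in\cR\}.
\]
As $\delta$ and $[D,\cdot]$ are closed derivations, these are Fr\'echet $*$-algebras for the seminorms $\norm{\delta^kT}$ and $\norm{T}_k=\sum_{j\le k}(\norm{\delta^jT}+\norm{\delta^j[D,T]})$, respectively. Multiplication by $U_t$ preserves all these seminorms. The identity $\abs{D}^kT=\sum_j\binom{k}{j}\delta^j(T)\abs{D}^{k-j}$ shows that $\cR$ acts continuously on the Fr\'echet space $\Hs$; see~\cite[\S2]{Con13}.

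Call $T\in\cR_D$ \emph{smooth} if $t\mapsto\alpha_t(T)$ is a smooth map into $\cR_D$. As for scalar functions, this holds exactly when $T=\sum_\bx T_\bx$, where $T_\bx\in\cR_D$ has degree $\bx$ and each $\norm{T_\bx}_k$ decays rapidly in $\bx$. In that case
\begin{equation}\label{fourier}
 T_\bx=\int_G\overline{\bx(t)}\,\alpha_t(T)\,\du t .
\end{equation}
These series converge absolutely, so we may check identities on isotypic terms.

\begin{definition}\label{def:triple}
We call $(\cA,H,D)$ a \emph{$G$-equivariant spectral triple} if $\cA$ is an $\alpha$-invariant unital $*$-algebra of smooth operators and $\cA=\cA''\cap\cR_D$.
\end{definition}

The last condition is the completeness convention of~\cite[\S3.1]{Ca15}. It implies that $\cA$ is closed in $\cR_D$, and so contains the Fourier coefficients of its elements.

Let $\rho$ be a bicharacter. We define
\[
 T^\rho\coloneqq TU_{\rho(\bx,\cdot)}\quad\text{for $T$ of degree $\bx$},\qquad
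 T^\rho\coloneqq\sum_\bx T_\bx U_{\rho(\bx,\cdot)}\quad\text{for $T$ smooth}.
\]
The map $T\mapsto T^\rho$ preserves smoothness, commutes with $\alpha$, and satisfies $(T^\rho)^{\rho'}=T^{\rho\rho'}$; in particular, it is invertible. Its restriction $\cA\to\cR_D$ is continuous, by the Banach--Steinhaus theorem applied to the partial sums. If $S$ and $T$ have degrees $\bx$ and $\by$, then moving the unitaries to the right gives
\begin{equation}\label{rules}
 S^\rho T^\rho=\rho(\bx,\by)(ST)^\rho,\qquad
 (S^\rho)^*=\rho(\bx,\bx)(S^*)^\rho,\qquad
 [D,S^\rho]=[D,S]^\rho,
\end{equation}
the last for $S\in\cR_D$. Hence, for $a,b\in\cA$,
\[
 a^\rho b^\rho=\Bigl(\sum_{\bx,\by}\rho(\bx,\by)a_\bx b_\by\Bigr)^{\rho},\qquad
 (a^\rho)^*=\Bigl(\sum_\bx\rho(\bx,\bx)(a_\bx)^*\Bigr)^{\rho},
\]
and both series converge absolutely in $\cA$. So $\cA^\rho=\{a^\rho\mid a\in\cA\}$ is again an $\alpha$-invariant unital $*$-algebra of smooth operators that contains the Fourier coefficients of its elements.

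\begin{definition}[Connes--Landi~\cite{CL}, Yamashita~\cite{Ya}]
If $\sigma$ represents $\theta$, we put $\cA_\theta\coloneqq\cA^\sigma$ and call $(\cA_\theta,H,D)$ the \emph{Connes--Landi deformation} of $(\cA,H,D)$ by $\theta$.
\end{definition}

\begin{remark}
In~\cite{Ca15} one may use any cocycle $\Theta$ in the class $\theta$. An element $a$ of degree $\bx$ is then replaced by $a\sum_\by\exp(-2\pi i\Theta(\bx,\by))P_\by$, where $P_\by$ projects onto the vectors of degree $\by$. Adding a coboundary $\tau(\bx)+\tau(\by)-\tau(\bx+\by)$ to $\Theta$ multiplies this operator by $\exp(-2\pi i\tau(\bx))$ and conjugates it by the unitary $\sum_\by\exp(2\pi i\tau(\by))P_\by$, which commutes with $D$ and $U$. All representatives therefore give equivalent triples.
\end{remark}

\begin{lemma}\label{twist}
Let $S$ and $T$ be smooth and let $\rho$ be a bicharacter.
\begin{enumerate}
 \item[(a)] If $\xi\in H$ has degree $\by$, then $T^\rho\xi=\alpha_{\rho(\cdot,\by)}(T)\xi$.
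 \item[(b)] If $S$ has degree $\bx$, then $(ST)^\rho=S\,T^\rho\,U_{\rho(\bx,\cdot)}$.
 \item[(c)] If $\varphi$ is a bounded $\alpha$-invariant linear functional on $B(H)$, then $\varphi(T^\rho)=\varphi(T)$ and $\varphi((S^\rho)^*T^\rho)=\varphi(S^*T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides of (a) equal $\sum_\bx\rho(\bx,\by)T_\bx\xi$, and both sides of (b) equal $\sum_\by ST_\by U_{\rho(\bx+\by,\cdot)}$. In (c), $\varphi$ vanishes on operators of non-zero degree. Now $T^\rho$ and $T$ have the same component $T_\bo$ of degree $\bo$, and $(S^\rho)^*T^\rho$ and $S^*T$ have the same component $\sum_\bx(S_\bx)^*T_\bx$ of degree $\bo$.
\end{proof}

\section{Connes--Landi deformations of \texorpdfstring{$\theta$}{theta}-commutative spectral triples}\label{sec:main}

\subsection{The axioms and the reconstruction theorem}

Let $q=q_\theta$ and put $R(a)\coloneqq a^q$ for $a\in\cA$. If $T\in B(H)$ has degree $\bx$ and $b\in\cA$ has degree $\by$, then $[T,R(b)]=(Tb-q(\by,\bx)bT)U_{q(\by,\cdot)}$. Thus
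\begin{equation}\label{commute}
 [T,R(b)]=0\iff bT=q(\bx,\by)\,Tb .
\end{equation}
Suppose that this holds for all isotypic $T,b\in\cA$, which is condition (0) below. Then \eqref{rules} and $q(\bx,\bx)=1$ show that $R$ is an equivariant $*$-representation of $\cA^\op$, and it commutes with $\cA$. So $\Hs$ is an $\cA$-bimodule with right action $\xi\lhd a\coloneqq R(a)\xi$, and $U_t(\xi\lhd a)=U_t\xi\lhd\alpha_t(a)$.

An \emph{equivariant Hermitian metric} is a map $(\cdot,\cdot):\Hs\times\Hs\to\cA$, right $\cA$-linear in the second variable, such that $(\eta,\xi)=(\xi,\eta)^*$, $(U_t\xi,U_t\eta)=\alpha_t((\xi,\eta))$, and $(\xi,\xi)$ is a non-zero positive operator for $\xi\neq0$. We write $\cA^\fin$ for the span of the isotypic elements of $\cA$.

\begin{definition}[{\'Ca\'ci\'c~\cite[Definition 4.5]{Ca15}}]\label{def:theta}
A $G$-equivariant spectral triple $(\cA,H,D)$ is \emph{$p$-dimensional $\theta$-commutative} if it has the following properties.
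\begin{enumerate}\setcounter{enumi}{-1}
 \item \emph{Order zero}: $ba=q(\bx,\by)ab$ for $a,b\in\cA$ of degrees $\bx,\by$.
 \item \emph{Dimension}: the $n$th largest eigenvalue of $(D^2+1)^{-1/2}$, counting multiplicity, is $O(n^{-1/p})$.
 \item \emph{Order one}: $[D,a]$ commutes with $R(b)$ for $a,b\in\cA$.
 \item \emph{Orientability}: define linear maps on $(\cA^\fin)^{\otimes(p+1)}$ by
 \begin{align*}
  \pi_D(a_0\otimes\dots\otimes a_p)&=a_0[D,a_1]\cdots[D,a_p],\\
  \varepsilon_\theta(a_0\otimes\dots\otimes a_p)&=\frac1{p!}\sum_{\pi\in S_p}(-1)^\pi q[\pi]\,a_0\otimes a_{\pi(1)}\otimes\dots\otimes a_{\pi(p)},
 \end{align*}
 where $a_i$ has degree $\bx_i$ and $q[\pi]=\prod_{i<j,\ \pi(i)>\pi(j)}q(\bx_{\pi(i)},\bx_{\pi(j)})$. For some $G$-invariant $\bc$ with $\varepsilon_\theta(\bc)=\bc$, the operator $\chi=\pi_D(\bc)$ is a self-adjoint unitary with $a\chi=\chi a$ and $[D,a]\chi=(-1)^{p+1}\chi[D,a]$ for all $a\in\cA$.
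 \item \emph{Finiteness and absolute continuity}: the right $\cA$-module $\Hs$ is finitely generated and projective, and it has an equivariant Hermitian metric with $\langle\xi,\eta\rangle=\fint R((\xi,\eta))$. Here $\fint T=\Tr_\omega(T(D^2+1)^{-p/2})$ for a fixed Dixmier trace $\Tr_\omega$.
 \item \emph{Strong regularity}: every endomorphism of the right $\cA$-module $\Hs$ extends to an element of $\cR$.
\end{enumerate}
\end{definition}

\begin{remark}\label{conventions}
In~\cite{Ca15}, the metric and the $G$-action on $\Hs$ are also required to be continuous for the topology of a finitely generated projective module. We do not assume this, but we prove it for the deformed triple. In~\cite{Con13}, the metric is self-dual. We do not assume this either, and we show that deformation preserves it. Theorem~\ref{main} therefore holds under any of these conventions.
\end{remark}

Before proving Theorem~\ref{main}, we recall its main consequence. The following result is used only for that purpose.

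\begin{theorem}[{Connes~\cite[Theorem 1.1]{Con13}, in the form of~\cite[Corollary 2.19]{Ca12}}]\label{connes}
A triple that satisfies Definition~\ref{def:theta} for the trivial group is unitarily equivalent to $(C^\infty(X),L^2(X,E),D_E)$, where $X$ is a compact oriented Riemannian $p$-manifold, $E$ is a Hermitian vector bundle on $X$, and $D_E$ is an essentially self-adjoint Dirac-type operator on $E$.\footnote{To conclude that the first-order differential operator $D$ is of Dirac type, \cite{Ca12} assumes that $D^2$ has scalar principal symbol. This follows from (5): for each bundle endomorphism $T$, the differential operator $[D^2,T]=2\delta(T)\abs{D}+\delta^2(T)$ has order at most one.}
\end{theorem}

\begin{corollary}[{\'Ca\'ci\'c~\cite[Theorem 1.3]{Ca15}}]\label{recon}
Every $p$-dimensional $\theta$-commutative spectral triple is equivariantly unitarily equivalent to $(C^\infty(X)_\theta,L^2(X,E),D_E)$, where $(X,E,D_E)$ is as in Theorem~\ref{connes} and carries a smooth action of $G$ preserving all its structure.
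\end{corollary}

\begin{proof}
By Theorems~\ref{main} and~\ref{connes}, we may identify $(\cA_{-\theta},H,D)$ with a triple $(C^\infty(X),L^2(X,E),D_E)$, and deforming back recovers $\cA$. It remains to see that $G$ acts geometrically. The automorphisms $\alpha_t$ of $C^\infty(X)$ come from diffeomorphisms. These form a smooth action, since the topology of $\cA_{-\theta}$ is the usual one by the closed graph theorem. They are isometries, since $[D,f]^2=-g(\du f,\du f)$. The cycle $\bc=\sum a_0\otimes\dots\otimes a_p$ gives an invariant form $\sum a_0\,\du a_1\wedge\dots\wedge\du a_p$ whose Clifford action is $\chi$. As $\chi^2=1$, this form or $i$ times it is real and nowhere zero, and we orient $X$ by it. Finally, the unitary $U_t$ is $\alpha_t$-semilinear on $\Hs=C^\infty(X,E)$, so it comes from a unitary bundle automorphism. This depends smoothly on $t$, because $E$ is spanned by isotypic sections (Lemma~\ref{generators}).
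\end{proof}

\subsection{The proof of Theorem~\ref{main}}

Let $(\cA,H,D)$ be $p$-dimensional and $\theta$-commutative. Let $\sigma$ represent $\theta'$, and put $\cB=\cA^\sigma$, $q=q_\theta$, and $q'=q_{\theta+\theta'}$, so that
\begin{equation}\label{qprime}
 \sigma(\bx,\by)\,q'(\bx,\by)=q(\bx,\by)\,\sigma(\by,\bx).
\end{equation}
For $b\in\cB$, write $R'(b)=b^{q'}$ and $\xi\lhd'b=R'(b)\xi$. The dimension axiom involves only $D$. We verify the other axioms for $\cB$ in turn. The condition $\cB=\cB''\cap\cR_D$ of Definition~\ref{def:triple} is proved last and is not used before then.

\subsubsection{Order zero and order one}

Let $a,b\in\cA$ have degrees $\bx,\by$. By \eqref{commute}, the two axioms say that $bT=q(\bx,\by)Tb$ for $T=a$ and for $T=[D,a]$. By \eqref{rules} and \eqref{qprime},
\[
 b^\sigma T^\sigma=\sigma(\by,\bx)\,q(\bx,\by)\,(Tb)^\sigma=q'(\bx,\by)\,T^\sigma b^\sigma .
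\]
Since $T^\sigma$ is $a^\sigma$ or $[D,a^\sigma]$, these are the same two axioms for $\cB$. In particular, $\Hs$ is a $\cB$-bimodule.

\subsubsection{Orientability}

For $a_i\in\cA$ of degree $\bx_i$, put $s=\prod_{0\le i<j\le p}\sigma(\bx_i,\bx_j)$ and
\[
 K(a_0\otimes\dots\otimes a_p)\coloneqq s^{-1}\,a_0^\sigma\otimes\dots\otimes a_p^\sigma .
\]
This defines an equivariant linear map $K$. Let $s_\pi$ be the value of $s$ for the tensor $a_0\otimes a_{\pi(1)}\otimes\dots\otimes a_{\pi(p)}$. The products $s$ and $s_\pi$ differ only at the inversions of $\pi$, so by \eqref{qprime},
\[
 \frac{s}{s_\pi}=\prod_{i<j,\ \pi(i)>\pi(j)}\frac{\sigma(\bx_{\pi(j)},\bx_{\pi(i)})}{\sigma(\bx_{\pi(i)},\bx_{\pi(j)})}=\frac{q'[\pi]}{q[\pi]} .
\]
Hence $\varepsilon_{\theta+\theta'}K=K\varepsilon_\theta$, and the invariant tensor $K\bc$ is fixed by $\varepsilon_{\theta+\theta'}$. Repeated use of \eqref{rules} gives $\pi_D(K\bc)=\chi^\sigma$. As $\chi$ has degree $\bo$, it equals $\chi^\sigma$ and commutes with every $U_t$. Its commutation relations with $a$ and $[D,a]$ therefore pass to $a^\sigma$ and $[D,a^\sigma]$.

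\subsubsection{Finiteness and absolute continuity}\label{sec:fin}

We first describe the undeformed module.

\begin{lemma}[cf.\ Julg~\cite{Julg}]\label{generators}
The right $\cA$-module $\Hs$ is generated by finitely many isotypic vectors.
\end{lemma}

\begin{proof}
The eigenspaces of $D$ are spanned by isotypic vectors, so finite sums of isotypic vectors are dense in $\Hs$. Let $\eta_1,\dots,\eta_r$ be generators. The map $\cA^r\to\Hs$, $a\mapsto\sum_i\eta_i\lhd a_i$, is a continuous surjection of Fr\'echet spaces, hence open. We can therefore write
\[
 \eta_j=\zeta_j+\sum_i\eta_i\lhd m_{ij},\qquad m_{ij}\in\cA,\quad\norm{m_{ij}}<1/r,
\]
where $\zeta_j$ is a finite sum of isotypic vectors in $\Hs$. The matrix $m$ has norm less than $1$, and the Leibniz rule gives $\norm{m^N}_k=O(N^{k+1}\norm{m}^{N-k-1})$ as $N\to\infty$. So $\sum_Nm^N$ converges in $M_r(\cA)$ to $(1-m)^{-1}$. As row vectors, $\eta=\zeta\lhd(1-m)^{-1}$. Thus the isotypic summands of the $\zeta_j$ generate.
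\end{proof}

Fix generators $\xi_1,\dots,\xi_n$ of degrees $\by_1,\dots,\by_n$, and define the module maps
\[
 \Phi:\cA^n\to\Hs,\quad\Phi a=\sum_i\xi_i\lhd a_i;\qquad
 \Phi':\cB^n\to\Hs,\quad\Phi'b=\sum_i\xi_i\lhd'b_i .
\]
We view columns of operators as maps $H\to H^n$, and let $G$ act on them by $(V_ta)_i=\by_i(t)\alpha_t(a_i)$. Both $\Phi$ and $\Phi'$ intertwine $V$ with $U$. For a matrix $m$ of operators, $V_tmV_t^{-1}$ is the matrix with entries $(\by_i-\by_j)(t)\,\alpha_t(m_{ij})$. So $m$ commutes with $V$ exactly when each $m_{ij}$ has degree $\by_j-\by_i$; we then call $m$ \emph{invariant}. We need two invariant matrices.

By projectivity, there is $f\in M_n(\cA)$ with $\Phi f=\Phi$ and $f(\Ker\Phi)=0$. Both properties pass to $V_tfV_t^{-1}$, and so to the invariant matrix $e=\int_GV_tfV_t^{-1}\,\du t\in M_n(\cA)$. They imply that $e^2=e$ and that $\Ker e=\Ker\Phi$ in $\cA^n$.

The Gram matrix $h_{ij}=(\xi_i,\xi_j)$ is invariant because the metric is equivariant. From $(\Phi a,\Phi c)=a^*hc$ we get $\Ker h=\Ker\Phi$ in $\cA^n$. Also $h\ge0$ on $H^n$. Indeed, $\langle av,hav\rangle=\langle v,(\Phi a,\Phi a)v\rangle\ge0$ for all $a\in\cA^n$ and $v\in H$, and $H$ is an orthogonal sum of cyclic subspaces $\overline{\cA v}$.

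We now deform. Put $W_i=U_{\sigma(\by_i,\cdot)}$ and $W=\diag(W_1,\dots,W_n)$, and define a linear bijection
\[
 J:\cA^n\to\cB^n,\qquad(Ja)_i\coloneqq W_i^*a_i^\sigma W_i=(W_i^*a_iW_i)^\sigma .
\]

\begin{lemma}\label{key}
We have $\Phi'J=\Phi$. If $m\in M_n(\cA)$ is invariant, then $m'\coloneqq W^*mW$ is an invariant matrix over $\cB$, and $J(ma)=m'Ja$ for all $a\in\cA^n$.
\end{lemma}

\begin{proof}
For $c\in\cA$, Lemma~\ref{twist}(a) and \eqref{qprime} give
\begin{equation}\label{action}
 \xi_i\lhd'c^\sigma=c^{\sigma q'}\xi_i=\alpha_{q(\cdot,\by_i)}(W_icW_i^*)\,\xi_i=\xi_i\lhd(W_icW_i^*).
\end{equation}
Hence $\Phi'J=\Phi$. Next, $U_{\sigma(\by_j-\by_i,\cdot)}=W_jW_i^*$, so $m'_{ij}=W_i^*m_{ij}^\sigma W_i$ lies in $\cB$ and has degree $\by_j-\by_i$. By Lemma~\ref{twist}(b),
\[
 (J(ma))_i=\sum_jW_i^*\bigl(m_{ij}\,a_j^\sigma\,W_jW_i^*\bigr)W_i=\sum_j(W_i^*m_{ij}W_j)(W_j^*a_j^\sigma W_j)=(m'Ja)_i.\qedhere
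\]
\end{proof}

By the lemma, $\Phi'$ is onto, and applying $J$ to $\Ker\Phi=\Ker e=\Ker h$ gives
\begin{equation}\label{kernels}
 \Ker\Phi'=\Ker e'=\Ker h'\quad\text{in }\cB^n .
\end{equation}
As $W$ is unitary, $e'$ is idempotent and $h'$ is positive. So $\Phi'$ restricts to an equivariant isomorphism $e'\cB^n\cong\Hs$, which proves finiteness. Define
\[
 (\Phi'b,\Phi'c)'\coloneqq b^*h'c\qquad(b,c\in\cB^n).
\]
This is well defined by \eqref{kernels}, and it is $\cB$-sesquilinear, Hermitian, and positive. It is definite, since $b^*h'b=0$ forces $h'b=0$. It is equivariant, since $h'$ commutes with $V_t$ and $(V_tb)^*(V_tc)=\alpha_t(b^*c)$.

The functional $\fint$ is bounded by the dimension axiom, and it is $\alpha$-invariant because $U_t$ commutes with $D$. So Lemmas~\ref{twist}(c) and~\ref{key} give, for $a,c\in\cA^n$,
\[
 \fint R'\bigl((\Phi a,\Phi c)'\bigr)=\fint(Ja)^*J(hc)=\fint a^*hc=\fint R\bigl((\Phi a,\Phi c)\bigr)=\langle\Phi a,\Phi c\rangle .
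\]
This is absolute continuity.

\begin{remark}
The module maps $\Hs\to\cA$ are the maps $\Phi c\mapsto a^*ec$ with $a\in\cA^n$. So the metric is self-dual exactly when $h\cA^n=e^*\cA^n$, and $J$ turns this into $h'\cB^n=(e')^*\cB^n$.
\end{remark}

\subsubsection{Strong regularity}\label{sec:reg}

The formulas
\[
 E_{ij}\Phi a\coloneqq\xi_i\lhd(ea)_j,\qquad E'_{ij}\Phi'b\coloneqq\xi_i\lhd'(e'b)_j
\]
define endomorphisms of $\Hs$ as a right module over $\cA$ and over $\cB$, respectively. Both have degree $\by_i-\by_j$, and $E_{ij}\in\cR$ by hypothesis. Let $t=\sigma(\by_i-\by_j,\cdot)$, so that $U_t=W_iW_j^*$. By Lemma~\ref{key} and \eqref{action},
\[
 E'_{ij}\Phi a=\xi_i\lhd'(J(ea))_j=\xi_i\lhd\alpha_t\bigl((ea)_j\bigr)=\overline{\by_i(t)}\,U_tE_{ij}\Phi a .
\]
Hence $E'_{ij}\in\cR$.

Now let $T$ be any endomorphism of the right $\cB$-module $\Hs$. By Lemma~\ref{twist}(a), $\xi_i\lhd'\cB=\cB\xi_i$, so we can write $T\xi_j=\sum_ib_{ij}\xi_i$ with $b_{ij}\in\cB$ acting on the \emph{left}. The left and right actions commute, so for $c\in\cB^n$,
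\[
 T\Phi'c=T\Phi'(e'c)=\sum_j(T\xi_j)\lhd'(e'c)_j=\sum_{i,j}b_{ij}E'_{ij}\Phi'c .
\]
Thus, as required,
\begin{equation}\label{endo}
 T=\sum_{i,j}b_{ij}E'_{ij}\in\cR .
\end{equation}

\subsubsection{Completeness}\label{sec:comp}

Let $T\in\cB''\cap\cR_D$; we must show that $T\in\cB$. If $Y,Z\in\cR_D$ commute, then $[[D,Y],Z]=-[Y,[D,Z]]$. Take $Z\in R'(\cB)$. With $Y\in\cB$, the order conditions show that $Z$ and $[D,Z]$ commute with $\cB$, and hence with $T$. With $Y=T$, it follows that $Z$ commutes with $[D,T]$. So $T$ and $[D,T]$ are both endomorphisms of the right $\cB$-module $\Hs$, and both have the form \eqref{endo}. As the $b_{ij}$ are smooth and the $E'_{ij}$ are isotypic, the orbit maps of $T$ and $[D,T]$ are smooth in $\cR$. That is, $T$ is smooth.

Read as a weak integral, \eqref{fourier} defines an ultraweakly continuous map on $B(H)$, the transpose of an average on the trace class. The map $S\mapsto S_\bx U_{\sigma(\bx,\cdot)}^*$ sends $\cB$ into $\cA$, so by the bicommutant theorem it sends $\cB''$ into $\cA''$. Summing over $\bx$, we get $T^{\overline\sigma}\in\cA''\cap\cR_D=\cA$, and so $T\in\cB$.

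In particular, $\cB$ is a Fr\'echet algebra. On $e'\cB^n\cong\Hs$, the action $V$ is smooth and isometric and the metric $b^*h'c$ is continuous, as promised in Remark~\ref{conventions}. This completes the proof of Theorem~\ref{main}. \qed

\end{document}
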